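# New physics from the photons in ultrahigh energy air showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmic rays may create massive particles as they cross the atmosphere. Existing calculations of this flux count the collisions of primary nucleons and, in some cases, of secondary hadrons. We add the electromagnetic component of the shower. We first obtain a lower bound on the total flux of photons from that of charged pions. We then show that, for a power-law spectrum, real photons multiply the rate of every photon-initiated process by one factor, independent of the cross section and of the kinematic cuts. This factor is about 70 relative to the primaries and 40 relative to all the hadrons. It applies to the atmospheric monopole flux for masses up to about 10 TeV. Photons also raise the flux of directly produced staus by a factor of about 2.6. For a single shower we express the production probability as a dispersive sum rule with a bounded error. At $10^{10}$ GeV photons, rather than pions, turn out to be the main source of directly produced staus. Finally we discuss the experimental consequences.

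## I. Introduction

The LHC has found the Higgs boson but no elementary particle beyond the standard model. Massive states that live long enough to cross a detector remain among its main targets. Examples are the gluino of split supersymmetry, the stau of gauge mediation, multiply charged particles and magnetic monopoles.

Cosmic rays are a second source of such states. Illana, Masip and Meloni [1] showed that the production rate must be computed from the total flux of hadrons in the atmosphere. They found that secondaries make about a third of the gluinos, and that pions are the main source in showers above $10^8$ GeV. Their method was later applied to staus [2], and then combined with a numerical solution of the cascade equations [3]; see also [4]. Iguro, Plestid and Takhistov [5] computed the flux of monopoles from primary protons and found that photon fusion dominates. In all these calculations the projectile is a hadron. Photons enter, if at all, as partons carrying half a percent of its momentum.

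In this paper we include the real photons in the shower. At a given energy they are much less numerous than nucleons, but each one brings all its energy into the hard collision. With a steep spectrum the second effect wins by a large margin. Our main result, Eq. (11), is that the hadronic calculation accounts for only 2–3% of the flux produced by photon fusion. We also find the corresponding correction for charged scalars and fermions, both in the total flux and in a single shower.

Electromagnetic cascades have been studied as a source of *light* particles, in beam dumps [6] and in the atmosphere [7]. The work closest to ours is that of Illana, Lipari, Masip and Meloni [8], who computed the conversion of shower photons into muon pairs. We use the same standard tools, namely cascade theory [9] and spectrum-weighted moments [10]. To our knowledge, the role of these photons in the production of heavy particles has not been noticed. All the numbers below come from closed formulas and rounded inputs, which we list.

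## II. Total flux of photons

Let $\phi_a(E,z)$ be the flux of particles of type $a$ at slant depth $z$. If the production of the exotic state $X$ is rare, its flux is

$$
\Phi_X=\frac1{m_N}\sum_a\int dE\;\ell_a(E)\,\sigma^{aN}_X(E),\qquad \ell_a(E)=\int_0^\infty dz\,\phi_a(E,z).\tag{1}
$$

For a hadron, $\ell_h$ is the total flux defined in [1] times the interaction length $\lambda_h=Am_N/\sigma_T^{ha}$, with $A=14.6$. Keeping only hadrons in Eq. (1) gives the formula used there.

We assume a power-law primary flux, constant interaction lengths and scaling of the inclusive spectra. All the components then have the same slope:

$$
\frac{d\Phi_N}{dE}=KE^{-k-1},\qquad \ell_a(E)=W_a\,KE^{-k-1}.\tag{2}
$$

The constant $W_a$ is a column density (1 g/cm² $=2.18\times10^{-4}$ GeV³). Between the knee and the ankle the spectrum of [1] has $k=2$ and $K=114$ GeV² cm⁻² s⁻¹ sr⁻¹.

For hadrons $W_h=R_h\lambda_h$, where $R_h$ is the ratio of the total flux to the primary flux. At $10^7$ GeV the simulation in [1] gives $R_N\approx1.5$ and a meson ratio of 0.15. Following the particle counts given there, we divide the latter into $R_\pi\approx0.12$ and $R_K\approx0.03$. The interaction lengths are 58, 65 and 77 g/cm², respectively. Hence

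$$
W_N\approx87\ {\rm g/cm^2},\qquad W_\pi+W_K\approx10\ {\rm g/cm^2}.\tag{3}
$$

The photon source can be obtained from these numbers without a new simulation. Nitrogen and oxygen nuclei have isospin zero, and nucleons and kaons have isospin 1/2. The combination $n_{\pi^+}+n_{\pi^-}-2n_{\pi^0}$ of inclusive spectra is an isotensor of rank two, so it vanishes in their collisions [11].

Let $Z_{\pi\pi}$ be the mean of $\sum x^k$ over the charged pions leaving a pion–air collision, where $x$ is the energy fraction. Pions regenerate a part $Z_{\pi\pi}R_\pi$ of their own flux. The rest, $(1-Z_{\pi\pi})R_\pi$, is made by nucleons and kaons, and comes with half as many neutral pions. Dropping the neutral pions made by pions, we obtain

$$
R_{\pi^0}\ge\tfrac12(1-Z_{\pi\pi})R_\pi .
$$

Each $\pi^0$ gives two photons with a flat energy distribution. The photon source is therefore $qKE^{-k-1}$, with

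$$
q\ge\frac{2R_{\pi^0}}{k+1}\ge\frac{(1-Z_{\pi\pi})R_\pi}{k+1}.\tag{4}
$$

Decays of $\eta$ mesons only add to it.

These photons start a cascade. With complete screening [9], the probabilities per radiation length ($X_0=36.6$ g/cm²) for pair creation and bremsstrahlung are

$$
\psi(u)=1-\tfrac43u(1-u),\qquad \varphi(v)=\frac{4(1-v)}{3v}+v ,
$$

where $u$ and $v$ are the energy fractions of the electron and of the radiated photon. We need $\sigma_0=\int_0^1\psi\,du=7/9$ and the moments

$$
\begin{aligned}
{\cal A}(k)&=\int_0^1[1-(1-v)^k]\,\varphi\,dv ,\\
{\cal B}(k)&=2\int_0^1u^k\psi\,du=\frac2{k+1}-\frac{8}{3(k+2)(k+3)},\\
{\cal C}(k)&=\int_0^1v^k\varphi\,dv=\frac{4}{3k(k+1)}+\frac1{k+2}.
\end{aligned}
$$

The photon and electron fluxes vanish at $z=0$ and at $z\to\infty$. Integrated over depth, the cascade equations thus reduce to a balance of losses and gains:

$$
\sigma_0W_\gamma=qX_0+{\cal C}\,W_e,\qquad {\cal A}\,W_e={\cal B}\,W_\gamma .
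$$

Their solution is

$$
W_\gamma=\frac{qX_0/\sigma_0}{1-T(k)},\qquad T(k)=\frac{{\cal B}\,{\cal C}}{\sigma_0\,{\cal A}} .\tag{5}
$$

For $k=2$ we have ${\cal A}=55/36$, ${\cal B}=8/15$ and ${\cal C}=17/36$, so that

$$
W_\gamma\ge\frac{825}{1517}\,(1-Z_{\pi\pi})\,R_\pi X_0\approx1.8\ {\rm g/cm^2}.\tag{6}
$$

We have used $Z_{\pi\pi}\approx0.25$, a typical value at this slope [10]. In what follows we set $W_\gamma$ equal to this lower bound. Since $T(2)=0.21$, almost 80% of $W_\gamma$ comes from the first flight of the decay photons and does not depend on the details of the cascade.

## III. Flux of massive long-lived particles

Let $f_i^h(x)$ be the distribution of parton $i$ in hadron $h$, and define

$$
b_i^h(k)=\int_0^1dx\,x^kf_i^h(x).
$$

A hadron flux $E^{-k-1}$ contains a parton flux

$$
\int_0^1\frac{dx}{x}\,f_i^h(x)\,(E/x)^{-k-1}=b_i^h\,E^{-k-1}.
$$

A real photon enters the hard collision directly. The atmosphere is then equivalent to a set of parton beams with a common slope and with weights

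$$
w_i=\sum_hW_h\,b_i^h+\delta_{i\gamma}W_\gamma .\tag{7}
$$

At leading order in collinear factorization, Eq. (1) becomes

$$
d\Phi_X=\frac K{m_N}\sum_{ij}w_i\int\frac{dE}{E^{k+1}}\int dx\,f_j^{\rm air}(x)\,d\hat\sigma_{ij}(\hat s=2m_NxE).\tag{8}
$$

Here $E$ is the energy of the beam parton and $f^{\rm air}_j$ is the distribution per nucleon of air. The cross section may be differential in any final-state variable. Changing the integration variable from $E$ to $\hat s$, we find the total flux

$$
\Phi_X=\frac{K(2m_N)^k}{m_N}\sum_{ij}w_i\,b_j^{\rm air}\,{\cal M}_{ij}(k),\qquad 
{\cal M}_{ij}(k)=\int\frac{d\hat s}{\hat s^{k+1}}\,\hat\sigma_{ij}(\hat s).\tag{9}
$$

The moments ${\cal M}$ are evaluated in the Appendix.

As a check, take gluinos of mass $M=200$ GeV made by the primaries through gluon fusion. At the scale $0.2M$ used in [1], $\alpha_s\approx0.135$ and $b_g(2)\approx0.04$. Equation (9) gives 0.017 pairs per km², year and sr. The result of [1] for primaries, which also includes $q\bar q$ annihilation, corresponds to about 0.022.

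The origin of a beam photon enters Eq. (8) only through the number $w_\gamma$. *In any process initiated by a beam photon, the shower photons therefore rescale the flux and all its kinematic distributions by the same factor.* The partonic cross section, the spin of $X$ and the structure of the target cancel in this factor. The mass enters only through the logarithmic variation of $b_\gamma$ and $\lambda_h$.

To evaluate the factor we need the photon distribution of the proton [12]. At a scale of a few hundred GeV it carries about 0.45% of the momentum, and its shape is roughly

$$
xf^p_\gamma(x)\approx8.2\times10^{-3}\,x^{-0.4}(1-x)^{4.5}.\tag{10}
$$

This gives $b^p_\gamma(2)=(0.6/6.1)\,b^p_\gamma(1)\approx4.5\times10^{-4}$. We use the same value for the other hadrons. With Eqs. (3) and (6),

$$
\boxed{\;\frac{\Phi_X^{\rm photons}}{\Phi_X^{\rm primaries}}=\frac{W_\gamma}{\lambda_N\,b_\gamma^p}\approx70,\qquad
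\frac{\Phi_X^{\rm photons}}{\Phi_X^{\rm all\ hadrons}}=\frac{W_\gamma}{\sum_hW_hb^h_\gamma}\approx40 .\;}\tag{11}
$$

We estimate an uncertainty of about 40% in these numbers, mostly from the forward meson yield. At a scale of 10 TeV, $b_\gamma^p$ is about 20% larger and $\lambda_N$ about 15% shorter, so the first ratio hardly changes.

The enhancement does not rely on the power law or on the value of $R_\pi$. To see this, consider a single nucleon collision. Take a $\pi^0$ spectrum of the form used in [8], $0.75(1-x)^4/x$, which carries 15% of the energy. The decay photons have the spectrum

$$
F_\gamma(x)=1.5\int_x^1\frac{(1-y)^4}{y^2}\,dy=1.5\left[\frac1x+4\ln x+\frac{10}3-6x+2x^2-\frac{x^3}3\right].
$$

Each of them crosses a mean depth $X_0/\sigma_0$, whereas the virtual photons of the nucleon cross $\lambda_N$. The ratio of the two exposures, $X_0F_\gamma/(\sigma_0\lambda_Nf_\gamma^p)$, is 21, 34, 30, 24 and 18 at $x=0.01$, 0.1, 0.3, 0.5 and 0.7. Real photons thus dominate point by point, before any cascading is included.

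**Table I.** Parton moments at a scale of about 300 GeV. They are rounded representative values, not taken from one particular fit, and we assign them a 20% uncertainty. The air column averages protons and neutrons; for the photon in the neutron see [13]. The meson column averages over charges; at $k=2$ it follows from $\langle x^2\rangle_u^{\pi^+}\approx0.11$ at 2 GeV [14] and leading-order evolution.

| | proton, $k=2$ | air, $k=2$ | meson, $k=2$ | air, $k=1$ | meson, $k=1$ |
|---|---|---|---|---|---|
| $u$ | 0.040 | 0.028 | 0.026 | 0.16 | 0.10 |
| $d$ | 0.015 | 0.028 | 0.026 | 0.16 | 0.10 |
| $\bar u,\ \bar d$ (each) | 0.002 | 0.002 | 0.026 | 0.035 | 0.10 |
| $\gamma$ | $4.5\times10^{-4}$ | $3\times10^{-4}$ | $4.5\times10^{-4}$ | $3\times10^{-3}$ | $4.5\times10^{-3}$ |

We now turn to a particle that hadrons can also make through the Drell–Yan (DY) process. Consider a color and weak singlet of charge $Q$. The right-handed stau is the scalar with $|Q|=1$. The DY luminosity of hadron $h$ is

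$$
L_h=\sum_qc_q\left(b_q^h\,b_{\bar q}^{\rm air}+b_{\bar q}^h\,b_q^{\rm air}\right),
$$

where $c_u=0.40$ and $c_d=0.12$ include $Z$ exchange. Table I gives $L_N=6.5\times10^{-5}$ and $L_\pi=4.1\times10^{-4}$. We treat kaons as pions and multiply the DY rate by 1.3 for QCD corrections. We also leave out the coherent field of the target nucleus. All three choices favor the hadronic channel. Equation (9) then gives

$$
\frac{\Phi_X^{\rm photons}}{\Phi_X^{\rm DY}}=\frac{W_\gamma\,b_\gamma^{\rm air}}{1.3\sum_hW_hL_h}\;\frac{I_2^{\gamma\gamma}}{I_2^{q\bar q}}\,Q^2\approx
\begin{cases}1.6\,Q^2&\text{(scalar)},\\ 0.47\,Q^2&\text{(fermion)}.\end{cases}\tag{12}
$$

The first fraction is 0.043. The second, computed exactly in the Appendix, is $189/5$ for scalars and $441/40$ for fermions. It is large for scalars because DY production proceeds in a $P$ wave, while photon fusion proceeds in an $S$ wave.

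The flux of directly produced staus is therefore about 2.6 times the value obtained from hadrons alone. For a doubly charged scalar the factor is about 7. The ratios in Eq. (12) are uncertain by about 50%.

Gluinos are not affected appreciably. Photons reach them only through their own quark and gluon content, which is suppressed by $\alpha$.

## IV. New physics in a single event of ultrahigh energy

Consider now one shower of energy $E_0$, and let $\ell_\gamma(E)$ be its mean photon track length per unit energy. Let $j(E')$ be the energy that hadron decays inject into photons per unit $\ln E'$. The fraction of the shower energy injected above $E$ is

$$
f(E)=\frac1{E_0}\int_E^{E_0}j(E')\,\frac{dE'}{E'} .
$$

We make no assumption about the hadronic cascade that determines $j$.

A photon of energy $E'$ converts into a pair, and the pair radiates a new generation of photons. The sum of $(E/E')^k$ over that generation has mean $T(k)$. Energy conservation gives $T(1)=1$. If the new photons are weighted by their energy, $\xi=\ln(E'/E)$ is therefore a positive random variable with $\langle e^{-(k-1)\xi}\rangle=T(k)$.

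Successive generations add independent copies of $\xi$. Let $U(t)$ be the mean number of partial sums, including the empty one, that do not exceed $t$. Since every photon crosses a mean depth $X_0/\sigma_0$,

$$
E^2\ell_\gamma(E)=\frac{X_0}{\sigma_0}\int j(Ee^t)\,dU(t).\tag{13}
$$

Wald's identity and Lorden's inequality [15] state that, for all $t\ge0$,

$$
0\le\Delta(t)\equiv U(t)-\frac t{\langle\xi\rangle}\le\frac{\langle\xi^2\rangle}{\langle\xi\rangle^2}.
$$

At $k=1$ the functions of Sec. II and their first two derivatives are

$$
{\cal A}:\ (1,\ 0.6655,\ -0.3814),\qquad {\cal B}:\ (\tfrac79,\ -\tfrac{10}{27},\ 0.3858),\qquad {\cal C}:\ (1,\ -\tfrac{10}9,\ \tfrac{65}{27}).
$$

Hence $\langle\xi\rangle=-T'(1)=2.253$ and ${\rm Var}\,\xi=(\ln T)''(1)=2.266$. The upper bound on $\Delta$ is 1.447.

We insert $dU=dt/\langle\xi\rangle+d\Delta$ in Eq. (13). An integration by parts turns the second term into $-\int\Delta\,dj$. Let $j_\uparrow$ and $j_\downarrow$ be the total rise and the total fall of $j$ as $E'$ goes from $E$ to infinity. Then

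$$
-1.86\,j_\uparrow\;\le\;\frac{E^2\ell_\gamma(E)}{X_0}-0.571\,f(E)\,E_0\;\le\;1.86\,j_\downarrow .\tag{14}
$$

The coefficient 0.571 is the classical track-length constant [9]. Equation (14) bounds the error made in using it for an arbitrary source. Up to that error, the probability that the photons produce $X$ is

$$
{\cal P}^\gamma_X=0.571\,\frac{X_0}{m_N}\,E_0\int\frac{dE}{E^2}\,f(E)\,\sigma_X^{\gamma N}(E).\tag{15}
$$

Apart from the slowly varying factor $f$, this is the integral in Baldin's sum rule [16]. The yield of a shower is thus set by the contribution of $X$ to the polarizability of air. The hadronic model and the mass of the primary enter the leading term only through $f$.

To compare with hadrons we define $H_a=E^2\ell_a/E_0$. We approximate it by a constant over the energies that matter. Equation (9) then applies with $k=1$, $K\to E_0$ and $W_a\to H_a$:

$$
{\cal P}_X\approx2E_0\sum_{ij}w_i\,b_j^{\rm air}(1)\,{\cal M}_{ij}(1).\tag{16}
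$$

Take a proton of $10^{10}$ GeV and $M=200$ GeV, for which the relevant photons have a few times $10^6$ GeV. The Heitler–Matthews model [17] gives $f=1-(E/E_0)^{1-\beta}$, with $\beta\approx0.90$–0.93. This means $f\approx0.4$–0.55, and we take the lower value, so that $H_\gamma\approx8.4$ g/cm². In this model $j_\uparrow=(1-\beta)fE_0$ and $j_\downarrow=(1-\beta)E_0$. Equation (14) then limits the correction to $H_\gamma$ to between about $-35\%$ and $+80\%$.

For hadrons we use the two showers tabulated in [1]. Weighting each bin by its energy gives $E^2dN/dE\approx(0.2$–$0.4)E_0$ between $10^6$ and $10^8$ GeV. With $\lambda_h\approx60$ g/cm² we take $H_h\approx20$ g/cm². With this value and $b_g(1)\approx0.47$, Eq. (16) gives a gluino probability of $4\times10^{-5}$. The two simulated showers gave $4.3\times10^{-5}$ and $5.4\times10^{-5}$.

Treating all hadrons as pions, Table I gives $L_h(1)=0.010$. The analogue of the first fraction in Eq. (12) is then 0.096. The results are collected in Table II.

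**Table II.** Production by shower photons divided by production by all hadrons. In the first two rows the hadronic process is DY. At large $Q$, hadronic photon fusion takes over and the last row applies.

| | total flux | shower of $10^{10}$ GeV |
|---|---|---|
| scalar of charge $Q$ | $1.6\,Q^2$ | $2.7\,Q^2$ |
| fermion of charge $Q$ | $0.47\,Q^2$ | $1.2\,Q^2$ |
| photon fusion only | 40 | 90 |

Photons make about three quarters of the directly produced staus in such a shower. They remain the main source at the lower end of the range allowed by Eq. (14).

Photons also matter for the WIMP of [1] if it has a charged fermionic partner that decays into it. For a partner of 100 GeV, Eq. (16) gives $2\times10^{-8}$ pairs per shower from photons alone. This is comparable to the whole direct yield found there, $(2.5$–$3.1)\times10^{-8}$. Hadronic production of the partner would add to both.

## V. Detectability

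We first delimit the range of Eq. (11). The typical photon energy is $E\approx\hat s/(2m_Nx)\approx15M^2/m_N$. The choice $k=2$ is then appropriate for masses between about 200 GeV and 10 TeV. At this slope all the fluxes attenuate within about 100 g/cm², so the finite depth of the atmosphere is irrelevant.

Two further effects appear at the upper end of this range. The Landau–Pomeranchuk–Migdal effect [18] modifies the cascade. However, it lengthens the first flight of the photons, so it cannot reduce the 80% of $W_\gamma$ that comes from that flight. The second effect is that neutral pions begin to interact before they decay, at around $3\times10^{10}$ GeV. This does reduce $q$, and we do not claim Eq. (11) for $M$ well above 10 TeV.

For monopoles we can compare directly with Ref. [5]. That calculation uses $pp$ collisions, which amounts to a column $m_N/\sigma_{\rm inel}^{pp}\approx20$ g/cm² and a proton target. Going to air multiplies its photon-fusion flux by about $(58/20)(2/3)\approx2$. The shower photons then bring the factor of 70. For the same primary spectrum and partonic cross section, the monopole flux is therefore about two orders of magnitude larger than the published one. This conclusion needs no calculation of that cross section, which is not perturbative. By Eq. (8) the energy distribution is unchanged, and so is the acceptance of a deep detector.

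A limit on the normalization of the cross section improves by the same factor, provided that $X$ production does not deplete the photons. This requires $\sigma_X^{\gamma N}\ll\sigma_{ee}$, where $\sigma_{ee}=\sigma_0m_N/X_0\approx35$ mb is the conversion cross section per nucleon. Otherwise the competition in the first flight gives

$$
\Phi_X\ge qK\int\frac{dE}{E^{k+1}}\,\frac{\sigma_X^{\gamma N}}{\sigma_X^{\gamma N}+\sigma_{ee}} .\tag{17}
$$

The exclusions in [5] at 5–100 TeV involve very large normalizations, for which this depletion can matter. They should be rederived with Eq. (17), and we have not done so.

For particles of unit charge the absolute rate stays small. The photon contribution to the flux of scalar pairs is

$$
\Phi^{\rm photons}_X\approx1.4\times10^{-7}\,Q^4\left(\frac{200\ {\rm GeV}}M\right)^6\ {\rm km^{-2}\,yr^{-1}\,sr^{-1}},\tag{18}
$$

and it is $14/3$ times larger for fermions. Directly produced staus are thus out of reach of a km² telescope, even with the enhancement. These rates are far below the event numbers reported in [3], whose normalization we do not reproduce. We therefore do not rescale the mass limit given there.

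## VI. Summary and discussion

The total flux of hadrons is not enough to determine the production of new physics by cosmic rays. Isospin ties it to a flux of photons, bounded from below in Eq. (6). For a power-law spectrum these photons rescale every photon-initiated process by the common factor in Eq. (11). The rate is about 70 times the one obtained from primaries, and 40 times the one obtained from all hadrons. This applies to monopoles, to highly charged objects and to neutral states that couple mainly to photon pairs. The photons also raise the direct stau flux by a factor of about 2.6. In a single shower their yield follows the sum rule (15), and they replace pions as the main source of directly produced staus.

Equations (4)–(9), (13) and (14) follow from the stated assumptions without further approximation. The numerical factors carry the uncertainties of their inputs. The gluino flux is unchanged, and we have not derived a new experimental limit. A natural next step is to redo the monopole analysis with the photon source and its absorption included.

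## Appendix: Partonic cross sections

We write $\rho=4M^2/\hat s$, $\beta=\sqrt{1-\rho}$ and $L=\ln[(1+\beta)/(1-\beta)]$. The leading-order cross sections have the form $\hat\sigma=\pi g\,h(\rho)/\hat s$, so that

$$
{\cal M}(k)=\frac{\pi g}{(2M)^{2k+2}}\,I_k,\qquad I_k=\int_0^1d\rho\,\rho^k\,h(\rho).
$$

All the integrals reduce to Euler beta functions:

$$
\int_0^1\rho^n\beta^p\,d\rho=B\!\left(n+1,\tfrac p2+1\right),\qquad \int_0^1\rho^nL\,d\rho=\frac{B(n+1,\frac12)}{n+1}.
$$

The second identity follows by parts from $dL/d\rho=-1/(\rho\beta)$. For a scalar $S$, a Dirac fermion $F$ and the gluino [19] we obtain:

| process | $g$ | $h(\rho)$ | $I_1$ | $I_2$ |
|---|---|---|---|---|
| $\gamma\gamma\to S\bar S$ | $\alpha^2Q^4$ | $2(1+\rho)\beta-\rho(2-\rho)L$ | $16/45$ | $16/75$ |
| $q\bar q\to S\bar S$ | $\alpha^2c_qQ^2$ | $\beta^3/9$ | $4/315$ | $16/2835$ |
| $\gamma\gamma\to F\bar F$ | $\alpha^2Q^4$ | $(4+4\rho-2\rho^2)L-4(1+\rho)\beta$ | $88/45$ | $224/225$ |
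| $q\bar q\to F\bar F$ | $\alpha^2c_qQ^2$ | $\frac49(1+\frac\rho2)\beta$ | $16/105$ | $256/2835$ |
| $gg\to\tilde g\tilde g$ | $\alpha_s^2$ | $\frac94(1+\rho-\frac{\rho^2}4)L-(3+\frac{51}{16}\rho)\beta$ | $31/35$ | $232/525$ |

For $\hat s\gg M_Z^2$ a weak singlet is produced by hypercharge exchange, which gives $c_q=(Y_{q_L}^2+Y_{q_R}^2)/(2\cos^4\theta_W)$. We neglect the running of $\alpha$.

As a check, ${\cal M}_{\gamma\gamma}(1)/4\pi$ must equal the sum of the two Euler–Heisenberg coefficients [20]. For unit charge the table gives $\alpha^2/(180M^4)$ for scalars and $11\alpha^2/(360M^4)$ for fermions, which are the known values.
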